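\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{Exact Fluctuation-Dissipation Curves of Mean-Field\\ Spin Glasses from Susceptibility Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the zero-field-cooled susceptibility, known as a function of temperature, determines exactly the fluctuation-dissipation curve of a marginally stable mean-field spin glass. The spins have any given number of components, the interactions are unknown, and the Parisi-Toulouse approximation is not used. The curve is the limit of an explicit iteration that converges faster than exponentially, and its error is at most proportional to the error of the data. We also obtain the leading error of the Parisi-Toulouse construction near the transition.
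\end{abstract}

{\it Introduction.}---
In equilibrium, the integrated response $\chi(t,t_w)$ and the autocorrelation $C(t,t_w)$ of a magnet obey the fluctuation-dissipation theorem, $T\chi=1-C$, in units where $C(t,t)=1$. An aging spin glass leaves this line when $C$ falls below the Edwards-Anderson parameter $q_T$. In mean-field theory it follows, at long waiting times, the curve
\begin{equation}
\chi_T(C)=\frac1T\int_C^1 x_T(q)\,dq\;,\qquad x_T(q)=1\quad\mbox{for } q\ge q_T\;.
\label{curve}
\end{equation}
When replica symmetry is broken continuously, $x_T$ is identified with Parisi's function \cite{CK,FMPP}.

Measuring $C$ requires difficult noise experiments. Cugliandolo, Grempel, Kurchan and Vincent \cite{CGKV} proposed a way around them. The zero-field-cooled susceptibility, or the low-frequency limit of the {\it ac} one, locates the point where the curve leaves the straight line:
\begin{equation}
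q_T=1-T\chi_{\rm zfc}(T)\;.
\label{zfc}
\end{equation}
As $T$ varies, the points $(q_T,\chi_{\rm zfc})$ trace a master curve $\tilde\chi(C)$. The Parisi-Toulouse (PaT) approximation \cite{PaT,MPRR} then sets $\chi_T(C)=\tilde\chi(C)$ for $C\le q_T$.

Since that work, H\'erisson and Ocio \cite{HO} have measured the noise of an aging sample, and large simulations have related the curve to equilibrium data \cite{Janus}. The first of these studies still invokes PaT to fix the origin of $C$. However, Crisanti, Rizzo and Temesv\'ari \cite{CR,CRT} have found from high-order series that none of the PaT hypotheses is exact, even in the Sherrington-Kirkpatrick (SK) model. We know of no method that recovers $\chi_T$ from the data (\ref{zfc}) without such an approximation.

In this paper we give one, for mean-field models with arbitrary and unknown interactions. PaT is replaced by marginal stability, which is a theorem for the SK model. Our results are statements about the Parisi equations. Their dynamical meaning rests on the usual identification made in Eq.~(\ref{curve}).

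\medskip
\underline{The models}.
The $N$ spins $\sigma$ lie on the sphere $|\sigma|^2=n$ of $\mathbb R^n$, so that $n=1$ is the Ising case and $n=3$ the Heisenberg case. The Hamiltonian is Gaussian with covariance $nN\xi(q)$, where $q$ is the overlap per component and
\[
\xi(q)=\sum_{p\ge2}\xi_p\,q^p\;,\qquad \xi_p\ge0\;,\quad \xi_2>0\;,\quad \xi'(1)<\infty\;.
\]
The SK model has $\xi=q^2/2$. We suppose that $n$ is known and that $\xi$ is not. The field is zero, and a mean coupling, if present, has been removed by the Curie-Weiss treatment of Ref.~\cite{CGKV}.

Let $\varphi(y)=\log\langle e^{y\cdot\sigma}\rangle$, with a uniform average over the sphere. To a nondecreasing function $x:[0,L]\to[0,1]$ we associate the isotropic Parisi equation and its diffusion \cite{SD,AC,JT}:
\begin{equation}
\partial_\tau\Phi=-\tfrac12\left(\Delta\Phi+x|\nabla\Phi|^2\right),\quad \Phi(L,y)=\varphi(y)\;;\qquad
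dY=x\nabla\Phi\,d\tau+dW\;,\quad Y_0=0\;.
\label{pde}
\end{equation}
Here $W$ is a Brownian motion in $\mathbb R^n$. The local magnetization is $m=\nabla\Phi(\tau,Y_\tau)$ and the local susceptibility matrix is $w=\nabla^2\Phi(\tau,Y_\tau)$. With $|\cdot|$ the Euclidean norm of a vector or tensor, we put
\[
\Gamma(\tau)=\E|m|^2/n\;,\qquad S(\tau)=\E\tr w/n\;,\qquad D(\tau)=\E|w|^2/n\;.
\]

Take a cutoff $r\le1$ and a positive function $b$ on $[0,r]$. Let $\tau(q)=\int_0^qb$, let $q(\tau)$ be its inverse, and let $L=\tau(r)$. We call $\Pi(r,b)$ the problem of minimizing
\begin{equation}
P(x)=\frac1n\Phi(0,0)-\frac12\int_0^Lq(\tau)\,x(\tau)\,d\tau
\label{functional}
\end{equation}
over nondecreasing $x:[0,L]\to[0,1]$. We shall see that this problem is convex and has a unique solution. We extract from it a number and a curve,
\[
\cD(r,b)=D(L)\;,\qquad \cS(C;r,b)=\int_C^1x(\tau(q))\,dq\;,
\]
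with $x$ set equal to $1$ for $q>r$. The equilibrium problem at temperature $T$ is $\Pi(1,\xi''/T^2)$. For $n=1$ this is rigorous \cite{Tal,Pan}; for $n>1$ we take these equations as the definition of the mean-field theory.

We say that $(q_T,x_T)$ is a {\it marginal solution} at temperature $T$ if $x_T$ solves $\Pi(q_T,\xi''/T^2)$ and
\begin{equation}
\Gamma(L)=q_T\;,\qquad \xi''(q_T)\,D(L)=T^2\;.
\label{marginal}
\end{equation}
The second condition is the vanishing of the replicon. The curve (\ref{curve}) is then $\chi_T=\cS(\,\cdot\,;q_T,\xi''/T^2)/T$.

The main examples are the {\it continuous solutions}, that is, nondecreasing $x$ for which $\Gamma(\tau(q))=q$ on all of $[0,q_T]$. We show below that they are marginal and that they satisfy
\begin{equation}
\xi''(C)\,\chi_T(C)^2=R_T(C)\equiv\left.\frac{S^2}{D}\right|_{\tau(C)}\le1\;,\qquad 0\le C\le q_T\;.
\label{R}
\end{equation}
For spherical spins $w$ does not fluctuate, so $R_T=1$ and PaT is exact, as is well known \cite{Nieu}. For finite $n$, the ratio $R_T$ depends on the temperature and on the unknown interactions.

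\medskip
\underline{The construction}.
The solution at temperature $T$ involves $\xi''$ only on $[0,q_T]$. Equation~(\ref{marginal}) gives $\xi''$ at the end of this interval, whose position is measured by (\ref{zfc}). The data therefore supply an equation of Volterra type for $\xi''$, which we solve by iteration.

Fix $Q<1$ and $0<T_-<T_+$. We present the data as a measurable function $\Theta:(0,Q]\to[T_-,T_+]$, where $\Theta(q)$ is the temperature at which (\ref{zfc}) takes the value $q$. Thus $\tilde\chi(q)=(1-q)/\Theta(q)$. We start from the spherical guess for $\xi''$ and correct it:
\begin{equation}
a_0(q)=\frac1{\tilde\chi(q)^2}\;,\qquad
a_{k+1}(q)=\frac{\Theta(q)^2}{\max\left\{\cD\big(q,\,a_k/\Theta(q)^2\big),\,(1-q)^2\right\}}\;.
\label{iteration}
\end{equation}
For a measured point $(r,T')$ of the rectangle $(0,Q]\times[T_-,T_+]$, the reconstructed curve is
\begin{equation}
\chi^{(k)}(C)=\frac1{T'}\,\cS\big(C;\,r,\,a_k/T'^2\big)\;.
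\label{output}
\end{equation}
Nothing enters but $n$ and the data, and the data are never differentiated.

\medskip
\underline{The results}.
Let $\cM$ be the set of points $(q_T,T)$ of the rectangle that belong to marginal solutions of the true model. We write $\|\cdot\|$ for the $L^2$ norm.

\smallskip\noindent
{\bf Theorem.} {\it Suppose that each point $(q,\Theta(q))$, $0<q\le Q$, lies within a distance $\delta\ge0$ of some point of $\cM$. Suppose also that $(r,T')$ lies within $\delta$ of $(q_T,T)\in\cM$. Then, for all $k$,
\begin{equation}
\sup_{0<q\le Q}|a_k(q)-\xi''(q)|+\|\chi^{(k)}-\chi_T\|\le K\left(\frac{K^k}{\sqrt{k!}}+\delta\right),
\label{main}
\end{equation}
where $K$ depends only on $n$, $Q$, $T_\pm$ and $\xi$.}

\smallskip
With exact data, $\delta=0$, the curves $\chi^{(k)}$ converge to $\chi_T$. The convergence is uniform because their slopes are bounded by $1/T_-$. With finitely many measurements one takes $\Theta$ piecewise constant, and $\delta$ accounts for both their errors and their spacing. The next statement shows that the hypothesis holds in an infinite-dimensional family of models.

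\smallskip\noindent
{\bf Proposition 1.} {\it Let $T_g=\xi''(0)^{1/2}$. In each of the following cases there is a branch of continuous solutions along which $q_T$ is positive, is continuous in $T$, and tends to $0$ as $T\uparrow T_g$:

(a) for any $n$ and any even $\xi$, in some interval $T_g-\epsilon<T<T_g$;

(b) for the Ising SK model, at all $0<T<T_g$, where moreover $q_T\to1$ as $T\to0$.

\noindent
Branch (b) is the equilibrium one. So is branch (a), close to $T_g$, if the equilibrium Edwards-Anderson parameter tends to $0$ as $T\uparrow T_g$.}

\smallskip
On such a branch we take for $\Theta(q)$ the largest $T$ with $q_T=q$. This is a monotone function and gives $\delta=0$. Since $\xi$ is a power series, the Theorem has the following consequence. {\it For even $\xi$, the susceptibility on branch (a) in an arbitrarily small interval below $T_g$ determines $\xi$ completely, and hence the Parisi function at every temperature and field.} The master curve, on the other hand, is not exact for any of these models.

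\smallskip\noindent
{\bf Proposition 2.} {\it On branch (a), as $T\uparrow T_g$ and uniformly in $0<C\le q_T$,}
\begin{equation}
\frac{\chi_T(C)}{\tilde\chi(C)}=1+\frac{6}{n+2}\,C^2\,(q_T-C)+O(C^2q_T^2)\;.
\label{correction}
\end{equation}

\vspace{.2cm}
{\it The analysis.}---
The Theorem will follow once we know that $\cD$ and $\cS$ are Lipschitz functions of $b$ in the $L^2$ norm. We derive this from a quantitative form of the convexity of $P$.

For $n=1$, strict convexity is due to Auffinger and Chen \cite{AC}, and lower bounds on the second variation for the SK model were given by Aronow and Lopatto \cite{AL}. The use of the martingale $m$ and of the Legendre transform of $\Phi$ comes from Refs.~\cite{EMS,Mourrat}. We prove here the estimates that we need, for all $n$. The letter $K$ denotes constants that may change from line to line. In the first two steps they depend only on $n$ and on an upper bound for $L$.

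\medskip
\underline{Properties of the Parisi equation}.
Let $x$ first be a step function. On each step $\Phi$ is given by a Cole-Hopf transformation, and its $y$-derivatives of positive order are bounded. It\^o's formula yields, for the diffusion started at any point,
\begin{equation}
dm=w\,dW\;,\qquad dw=-xw^2\,d\tau+\nabla^3\Phi\cdot dW\;.
\label{ito}
\end{equation}
The process $\tr w+|m|^2$ has the nonnegative drift $(1-x)|w|^2$. It ends at the value $n$, since $\Delta\varphi+|\nabla\varphi|^2=n$. Therefore, with $\succeq$ the order of symmetric matrices,
\begin{equation}
\nabla^2\Phi(\tau,y)\succeq\E\big(\nabla^2\varphi(Y_L)\,\big|\,Y_\tau=y\big)\succ0\;,\qquad
\Delta\Phi+|\nabla\Phi|^2\le n\;.
\label{bounds}
\end{equation}
For $j\ge3$, the drift of $\nabla^j\Phi(\tau,Y_\tau)$ is linear in $\nabla^j\Phi$, with coefficients proportional to $xw$, plus $x$ times a polynomial in the derivatives of orders $3$ to $j-1$. This polynomial is absent for $j=3$. Gronwall's lemma and induction bound each $\nabla^j\Phi$ independently of $x$.

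By the maximum principle, changing $x$ changes $\Phi$ by at most $n/2$ times the $L^1$ norm of the change. With the bounds just obtained, it follows that $\Phi$, its $y$-derivatives and the diffusion depend continuously on $x\in L^1$. A general nondecreasing $x$ is thus reached as a limit of step functions, and our estimates pass to this limit.

From (\ref{ito}) we get
\begin{equation}
\Gamma'=D\;,\qquad S'=-xD\;,\qquad S(L)=1-\Gamma(L)\;,\qquad
D'=\frac1n\E\left(|\nabla^3\Phi|^2-2x\tr w^3\right).
\label{moments}
\end{equation}
In particular $D$ is Lipschitz. Also
\begin{equation}
n\ge D\ge S^2\ge S(L)^2\ge1/K\;.
\label{Dbounds}
\end{equation}
The last inequality holds because $|\nabla\varphi|^2<n$ everywhere and $|Y_L|\le\sqrt n\,L+|W_L|$.

We also need to regard $w$ as a function of $m$. By (\ref{bounds}), $\Phi(\tau,\cdot)$ has a positive Hessian and differs from $\varphi$ by at most $nL/2$. Its gradient is therefore a diffeomorphism onto the ball $|m|<\sqrt n$, and we can write $w=\hat w(\tau,m)$. We claim that
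\begin{equation}
|\hat w(\tau,m)-\hat w(\tau,m')|\le K|m-m'|\;.
\label{lip}
\end{equation}
Let $\omega(y)>0$ be the smallest eigenvalue of $\nabla^2\varphi(y)$. Then $|\nabla^3\varphi|\le K\omega$. For $n=1$ this follows from $\varphi'''=-2\varphi''\tanh y$. For $n\ge2$ it is enough to consider large $|y|$, where the Bessel expansion
\[
\varphi=\sqrt n\,|y|-\tfrac12(n-1)\log|y|+{\rm const}+O(1/|y|)
\]
can be differentiated term by term. It gives $\omega\sim(n-1)/(2|y|^2)$ and $|\nabla^3\varphi|=O(|y|^{-2})$.

Gronwall's lemma for $j=3$ now gives $|\nabla^3\Phi(\tau,y)|\le K\,\E(\omega(Y_L)\,|\,Y_\tau=y)$. By (\ref{bounds}), this is at most $K$ times the smallest eigenvalue of $\nabla^2\Phi(\tau,y)$. Hence $\partial_m\hat w=\nabla^3\Phi\,(\nabla^2\Phi)^{-1}$ is bounded, which proves (\ref{lip}).

\medskip
\underline{Convexity}.
Consider two nondecreasing functions $x_0,x_1$ on the same interval $[0,L]$, and drive their diffusions by the same $W$. We write $[f]=f_1-f_0$ for any quantity $f$, and we put
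\[
B=\int_0^L[x]\,[\Gamma]\,d\tau\;,\qquad \nu(\tau)=\int_\tau^L[x]\;.
\]
We shall prove that $B\ge0$ and
\begin{equation}
\sup_\tau\big|[\Gamma]\big|+\big|[D](L)\big|+\|\nu\|\le K\sqrt B\;.
\label{convex}
\end{equation}
It suffices to treat step functions.

Let $\Lambda(\tau,m)=\sup_y\{m\cdot y-\Phi_1(\tau,y)\}$. Then
\[
\nabla^2\Lambda=\hat w_1^{-1}\;,\qquad \partial_\tau\Lambda=\tfrac12\left(\tr\hat w_1+x_1|m|^2\right)\ge0\;.
\]
By symmetry $\Lambda(0,0)=-\Phi_1(0,0)$, and $\Lambda(L,\cdot)$ is the Legendre transform $\varphi^*$ of $\varphi$. We evaluate $\Lambda$ along the {\it other} martingale, $m_0$. With $Z=w_0-\hat w_1(\tau,m_0)$, the drift of $\Lambda(\tau,m_0)$ is
\begin{equation}
\tr w_0+\tfrac12x_1|m_0|^2+\tfrac12\tr\left(Z\hat w_1^{-1}Z\right)\ge0\;.
\label{drift}
\end{equation}
Stop $m_0$ when it first comes within a distance $\epsilon$ of the boundary of the ball, or at $L$. Since $\Lambda\le\varphi^*$, Jensen's inequality bounds the mean of the stopped $\Lambda$ by $\E\varphi^*(m_0(L))$. Letting $\epsilon\to0$, we find that the mean integral of (\ref{drift}) is at most $\E\varphi^*(m_0(L))+\Phi_1(0,0)$.

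On the other hand, $\varphi^*(m_0(L))=Y_L\cdot m_0(L)-\varphi(Y_L)$, where $Y$ is the diffusion of $x_0$. It\^o's formula applied to the two terms gives
\[
\E\varphi^*(m_0(L))=-\Phi_0(0,0)+\E\int_0^L\left(\tr w_0+\tfrac12x_0|m_0|^2\right)d\tau\;.
\]
Combining the two relations and using $\hat w_1\preceq nI$, we obtain
\begin{equation}
\Phi_1(0,0)-\Phi_0(0,0)\ge\frac n2\int_0^L[x]\,\Gamma_0\,d\tau+\frac1{2n}\,\E\int_0^L|Z|^2\,d\tau\;.
\label{tangent}
\end{equation}
We add the same inequality with the indices exchanged, dropping its last term. The result is $\E\int|Z|^2\le n^2B$.

Now $[w]=\hat w_1(\tau,m_1)-\hat w_1(\tau,m_0)-Z$. By (\ref{ito}) and (\ref{lip}),
\[
\E\big|[m](\tau)\big|^2=\E\int_0^\tau\big|[w]\big|^2\le K\int_0^\tau\E\big|[m]\big|^2+2n^2B\;.
\]
Gronwall's lemma shows that these quantities are at most $KB$. As $m$ and $w$ are bounded, $\sup|[\Gamma]|$, $\|[S]\|$ and $\|[D]\|$ are at most $K\sqrt B$. So is $|[D](L)|$, because $\hat w_0$ and $\hat w_1$ are the same Lipschitz function at $\tau=L$.

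It remains to bound $\nu$. Equations (\ref{moments}) give
\[
U(\tau)\equiv\int_\tau^L[x]\,D_1=[S](\tau)+[\Gamma](L)-\int_\tau^Lx_0\,[D]\;,
\]
so $\|U\|\le K\sqrt B$. An integration by parts gives $\nu=U/D_1+\int_\tau^LU\,(1/D_1)'$. Since $D_1$ is Lipschitz and bounded below, (\ref{convex}) follows.

We can now describe the solution of $\Pi(r,b)$. It exists, because $P$ is continuous and the admissible set is compact in $L^1$. It is characterized by
\begin{equation}
\int_0^L\big(\Gamma-q(\tau)\big)(z-x)\,d\tau\ge0\qquad\mbox{for all admissible }z\;.
\label{VI}
\end{equation}
Sufficiency follows from (\ref{tangent}). For necessity, apply (\ref{tangent}) with $x_1=x$ and $x_0=x+\epsilon(z-x)$, divide by $\epsilon$, and let $\epsilon\to0$. Two solutions of (\ref{VI}) have $B\le0$, so they coincide almost everywhere by (\ref{convex}). By compactness and uniqueness, the solution depends continuously on $r$ and on a constant factor multiplying $b$. In particular the functions $a_k$ are measurable.

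Extending $x$ by the value $1$ to a longer interval only adds to $\Phi$ a function of $\tau$, since $\Delta\varphi+|\nabla\varphi|^2=n$. It leaves $\Gamma$, $S$ and $D$ unchanged on the original interval. We use this freely.

A continuous solution satisfies (\ref{VI}) trivially. Differentiating $\Gamma(\tau(q))=q$ gives $bD=1$ on $[0,q_T]$, so the solution is marginal. Integrating $S'=-xD$ then gives $S(\tau(C))=T\chi_T(C)$, and (\ref{R}) follows.

\medskip
\underline{Dependence on the interactions}.
Let $x_i$ solve $\Pi(r_i,b_i)$ for $i=0,1$, with $r_i\le Q$ and $1/K\le b_i\le K$. We assume that $b_0$ is Lipschitz on $[0,Q]$ and that $\Gamma_0(L_0)=r_0$. The function $b_1$ need only be measurable. We shall prove that
\begin{equation}
\big|[\cD]\big|+\big\|[\cS]\big\|\le Ke\;,\qquad
e=|r_1-r_0|+\|b_1-b_0\|_{L^2(0,r_1)}\;.
\label{stability}
\end{equation}

Let $\ell$ and $L$ be the smaller and the larger of $L_0,L_1$. We have $|\tau_1-\tau_0|\le e$ on $[0,r_1]$. Hence $L-\ell\le Ke$, and $|[q]|\le Ke$ on $[0,\ell]$. Since $q_i'=1/b_i(q_i)$ and
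\[
|b_1(q_1)-b_0(q_0)|\le|b_1-b_0|(q_1)+K\big|[q]\big|\;,
\]
we also have $\|[q']\|_{L^2(0,\ell)}\le Ke$.

Extend each $x_i$ by $1$ up to $L$. Use (\ref{VI}) for each problem, with the other solution as the test function. Adding the two inequalities gives
\[
B\le\int_0^\ell[q]\,[x]+\int_\ell^L\big|[\Gamma]\big|+\sum_{i=0,1}\int_\ell^{L_i}|\Gamma_i-q_i|\;.
\]
On $[\ell,L]$ we have $\Gamma_0=r_0+O(e)$, and $\Gamma_1=r_0+O(e+\sqrt B)$ by (\ref{convex}). Also $q_i=r_0+O(e)$ on $[\ell,L_i]$. The integrals beyond $\ell$ therefore contribute at most $Ke(e+\sqrt B)$. The first integral equals
\[
-[q](\ell)\,\nu(\ell)+\int_0^\ell[q']\,\nu\;.
\]
It obeys the same bound, by (\ref{convex}) and $|\nu(\ell)|\le L-\ell$. Thus $B\le Ke(e+\sqrt B)$, and so
\begin{equation}
\sqrt B\le Ke\;.
\label{Be}
\end{equation}

Since $D_i$ is Lipschitz, $\cD_i=D_i(L)+O(e)$. The bound on $[\cD]$ follows from (\ref{convex}) and (\ref{Be}).

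For the curves, suppose first that $C\ge q_0(\ell)$. Both $\cS_i(C)$ then equal $1-C+O(e)$. Otherwise let $s=\tau_0(C)<\ell$, so that $q_1(s)=C+O(e)$. Changing variables, we have
\[
\cS_i(C)=1-r_i+\int_s^\ell x_i\,q_i'\,d\tau+O(e)\;.
\]
Consequently
\[
[\cS](C)=\int_s^\ell[x]\,q_0'+O(e)=q_0'(s)\,\nu(s)+\int_s^\ell\nu\,q_0''+O(e)\;.
\]
Here $q_0''$ is bounded because $b_0$ is Lipschitz. Taking the $L^2$ norm in $C$ and using (\ref{convex}) and (\ref{Be}) completes the proof of (\ref{stability}).

\medskip
\underline{Convergence of the iteration}.
We now prove the Theorem. By (\ref{Dbounds}), all the iterates satisfy
\[
T_-^2/n\le a_k\le T_+^2/(1-Q)^2\;,
\]
so the constants in (\ref{stability}) do not depend on $k$.

Fix $q$ and choose $(q_T,T)\in\cM$ within $\delta$ of $(q,\Theta(q))$. For this marginal solution, (\ref{moments}) and (\ref{Dbounds}) give $D(L)\ge(1-q_T)^2$. Equation~(\ref{marginal}) can thus be written
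\[
\xi''(q_T)=\frac{T^2}{\max\left\{\cD(q_T,\xi''/T^2),\,(1-q_T)^2\right\}}\;.
\]
The right-hand side is a Lipschitz function of $T$, $q_T$ and the value of $\cD$. We compare it with (\ref{iteration}), applying (\ref{stability}) to
\[
(r_0,b_0)=(q_T,\xi''/T^2)\;,\qquad (r_1,b_1)=(q,a_k/\Theta(q)^2)\;.
\]
Since also $|\xi''(q)-\xi''(q_T)|\le K\delta$, the squared error $E_k=|a_k-\xi''|^2$ satisfies
\[
E_{k+1}(q)\le K_1\left(\delta^2+\int_0^qE_k\right)
\]
with a fixed constant $K_1$. By induction,
\[
E_k(q)\le\frac{(K_1q)^k}{k!}\,\sup E_0+K_1\delta^2\exp(K_1q)\;.
\]
This bounds the first term of (\ref{main}). One more application of (\ref{stability}), now with $(r_1,b_1)=(r,a_k/T'^2)$, bounds the second. The Theorem is proved.

\medskip
\underline{Existence of marginal solutions}.
We turn to Proposition 1. Let $x$ solve $\Pi(r,\xi''/T^2)$, and let $\mu$ be the probability measure on $[0,L]$ with distribution function $x$, any remaining mass being placed at $L$. Put $g=\Gamma-q(\tau)$ and $f=\log(bD)$, both as functions of $\tau$. Then $g(0)=0$, and $g'$ has the sign of $f$.

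Condition (\ref{VI}) says that $\mu$ is carried by the minima of $\tau\mapsto\int_\tau^Lg$. Hence $g\ge0$ on the support of $\mu$, and
\begin{equation}
g=0\quad\mbox{and}\quad f\le0\qquad\mbox{at every point }\tau<L\mbox{ of the support.}
\label{contact}
\end{equation}

For (a) we exclude gaps in the support by the shape of $f$, following the strategy that Zhou \cite{Zhou} and Lopatto \cite{Lop} used for the SK model. Take $T_g/2\le T\le T_g$ and $r$ small. The $y$-derivatives of $\Phi$ are then within $O(r)$ of those of $\varphi$, and $\E|Y|^2=O(r)$. Moreover
\begin{equation}
\varphi(y)=\frac{|y|^2}2-\frac{|y|^4}{4(n+2)}+O(|y|^6)\;,
\label{phi}
\end{equation}
so $|\nabla^4\varphi(0)|^2=12n/(n+2)$. On an interval where $x$ is constant, (\ref{moments}) and a further use of It\^o's formula give
\[
D=1+o(1)\;,\qquad D'=-2x+o(1)\;,\qquad D''=\frac{12}{n+2}+6x^2+o(1)\;,
\]
uniformly as $r\to0$. With $A(q)=\log\xi''(q)$, the first two $\tau$-derivatives of $\log b$ are $A'/b$ and $(A''-A'^2)/b^2$. For even $\xi$ we have $A'(0)=0$ and $A''(0)\ge0$. Therefore
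\[
f'=-2x+o(1)\;,\qquad f''\ge\frac{12}{n+2}-o(1)\;.
\]
We fix $r$ so small that $f$ is strictly convex on every interval where $x$ is constant, and that $f'<0$ where $x=1$.

At $T=T_g$, the choice $x\equiv1$ has $f(0)=0$, and hence $g<0$ on $(0,L]$. It satisfies (\ref{VI}) and is the solution. For $T<T_g$ this choice has $f(0)>0$, which violates (\ref{contact}). Let $\tau(q_T)$ be the top of the support. Then $q_T>0$ for $T<T_g$. By continuity of the solution, $g<0$ outside any given neighbourhood of $0$ once $T$ is close enough to $T_g$. Thus $q_T\to0$, and in particular $q_T<r$.

Suppose that $(\alpha,\alpha')$ is a gap of the support inside $[0,\tau(q_T)]$. By (\ref{contact}), $g(\alpha)=g(\alpha')=0$ and $f(\alpha')\le0$. If $\alpha$ belongs to the support, then $f(\alpha)\le0$ too. If it does not, then $\alpha=0$ and $x=0$ on the gap, so $f'(0)=0$ because $\nabla^3\Phi(0,0)=0$. In both cases strict convexity makes $f$ negative inside the gap. Then $g$ is strictly decreasing there, a contradiction. Hence $g=0$ on $[0,\tau(q_T)]$, and the solution is continuous.

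To see that $q_T$ is continuous, let $T_j\to T$ and $q_{T_j}\to q^*$. The limiting solution has $x=1$ above $q^*$, so $q_T\le q^*$. It also has $g=0$ below $q^*$. If $q_T<q^*$, then $f=0$ on an interval where $x=1$, which is impossible. Finally, whenever the equilibrium overlaps lie in $[0,r]$, the equilibrium solution solves $\Pi(r,\xi''/T^2)$ and so coincides with this one. This proves (a).

For (b) we use Theorems 1.1 and 1.2 of Lopatto \cite{Lop}. They state that, for every $T<1$, the Parisi measure of the zero-field Ising SK model has support $[0,q_T]$ with $0<q_T<1$, and has an atom of mass greater than $\sqrt2-1$ at $q_T$. By (\ref{contact}) the solution is continuous. The measure is weakly continuous in $T$, and it is concentrated at $0$ when $T=1$ \cite{ALR}. Under a weak limit the top of the support cannot jump up. It cannot jump down either, because the atom survives. Hence $q_T$ is continuous and tends to $0$ as $T\uparrow1$. Lastly $R_T(0)=1$, so (\ref{R}) gives $1-q_T\le T\chi_T(0)=T$.

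\medskip
\underline{The error of the master curve}.
We prove Proposition 2, taking $L=\tau(q_T)$. The master curve is $\tilde\chi(C)=\chi_{\Theta(C)}(C)$. The unknown $\xi''$ cancels when (\ref{R}) is used at two temperatures:
\begin{equation}
\frac{\chi_T(C)^2}{\tilde\chi(C)^2}=\frac{R_T(C)}{R_{\Theta(C)}(C)}\;,\qquad
1-R_T=\frac{\E|w-SI|^2}{nD}\;.
\label{ratio}
\end{equation}

We have $b=1/D=1+O(q_T)$. Since $f\equiv0$, the expression for $D'$ in (\ref{moments}) and $A'=O(q_T)$ give $x=O(q_T)$. The drift of $Y$ is then $O(q_T|Y|)$, so in all moments $Y_\tau=W_\tau+O(q_T^2\sqrt\tau)$.

Let $\tau=\tau(C)$ and $\eta=L-\tau=q_T-C+O(q_T^2)$. Integrating (\ref{pde}) gives
\[
\Phi(\tau,y)=\varphi(y)+\frac\eta2\left(n-|\nabla\varphi(y)|^2\right)+O(q_T^2)\;,
\]
and the same holds for all $y$-derivatives. By (\ref{phi}),
\[
\Phi(\tau,y)={\rm const}+c_2\frac{|y|^2}2-c_4\frac{|y|^4}{4(n+2)}+c_6|y|^6+O(|y|^8)\;,
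\]
where $c_2=1-\eta+O(q_T^2)$, $c_4=1-4\eta+O(q_T^2)$, and $c_6$ is within $O(q_T)$ of a constant.

To leading order, $w=c_2I-c_4M$ with $M=(|y|^2I+2yy^{\sf T})/(n+2)$. For $y=W_\tau$ one finds $\E M=\tau I$ and $\E|M-\tau I|^2/n=6\tau^2/(n+2)$. Keeping the next order as well,
\[
1-R_T=\frac{6}{n+2}\,\frac{c_4^2}{c_2^2}\,\tau^2\left(1+k_1\tau+O(q_T^2)\right),\qquad
C=\Gamma=c_2^2\,\tau\left(1+k_2\tau+O(q_T^2)\right),
\]
where $k_1$ and $k_2$ depend only on $n$. We eliminate $\tau$ and use $c_4/c_2^3=1-\eta+O(q_T^2)$:
\[
1-R_T(C)=\frac{6\,C^2}{n+2}\left(1-2(q_T-C)+(k_1-2k_2)C+O(q_T^2)\right).
\]
At the temperature $\Theta(C)$ the same formula holds with $q_T$ replaced by $C$. Inserting both in (\ref{ratio}) gives (\ref{correction}).

As a check, the series of Refs.~\cite{CR,CRT} for the Ising SK model give, to third order, $\chi_T=1-C^2+2q_TC^2$ and $\tilde\chi=1-C^2+2C^3$. Their ratio agrees with (\ref{correction}).

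\vspace{.2cm}
{\it Discussion.}---
A temperature-independent field-cooled susceptibility is often taken as support for PaT. Equation~(\ref{R}) shows that $\chi_T(0)=\xi''(0)^{-1/2}$ for {\it every} continuous solution, including those for which Proposition 2 shows that PaT fails. The plateau is thus consistent with continuous symmetry breaking, but it does not test whether the rest of the curve is independent of temperature. The error (\ref{correction}) vanishes at both ends of the aging regime, and it is smaller for Heisenberg than for Ising spins by a factor $3/5$.

The limits of the result should be kept in mind. It concerns mean-field models, and it says nothing about whether a three-dimensional sample is described by one of them. The link between the Parisi equations and the aging dynamics is assumed, and finite waiting times are not treated. The data must start at $q=0$, which excludes discontinuous transitions. The constant $K$ has not been optimized, and our bound on it diverges as $T_-\to0$ or $Q\to1$. We have not run the iteration on experimental data. Each of its steps is a convex Parisi problem, to which existing numerical methods \cite{CR} apply. Comparing its output with noise measurements \cite{HO} would test the mean-field description without an error due to PaT.

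To summarize, the susceptibility data from which Ref.~\cite{CGKV} drew an approximate master curve contain, in marginally stable mean-field spin glasses, the exact fluctuation-dissipation curve at each temperature. The iteration (\ref{iteration}) extracts it with the error bound (\ref{main}).

\end{document}
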